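\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\var}{var}
\numberwithin{equation}{section}

\begin{document}

\title{Chain varieties of monoids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gusev and Vernikov found all non-group varieties of monoids whose subvarieties form a chain. We give a short self-contained proof of their theorem.
\end{abstract}

\keywords{Monoid, variety, subvariety lattice, chain, isoterm, inversion}
\subjclass[2020]{Primary 20M07, secondary 08B15}

\maketitle
\tableofcontents

\section{Introduction and summary}

By a \emph{chain variety} we mean a variety in which any two subvarieties are comparable. Sukhanov~\cite{Suk} found the non-group chain varieties of semigroups, and Artamonov~\cite{Art} the locally finite chain varieties of groups. A list for arbitrary groups is out of reach, since uncountably many group varieties have exactly three subvarieties~\cite{Koz}.

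For monoids, regarded as algebras of type $(2,0)$, examples of chain varieties came from the work of Head~\cite{Head} on commutative monoids, of Wismath~\cite{Wis} on bands, and of Jackson~\cite{Jac} and Lee~\cite{Lee} on aperiodic monoids with central idempotents. Gusev and Vernikov settled the whole non-group case in the 73-page memoir~\cite{GV}; the survey~\cite{GLV} describes the surrounding area. We know of no other proof of their theorem. Its hardest part, which concerns the variety $\mathbf K$ below, is quoted from~\cite{GV} in later work such as~\cite{Gus23,Gus26,GLZ}.

The statement requires some notation. \emph{Words} are elements of the free monoid over a countably infinite set of \emph{letters}. They are printed in bold, and $\lambda$ is the empty word. We write $\var\Sigma$ for the monoid variety defined by a set $\Sigma$ of identities, and $\overleftarrow{\mathbf X}$ for the dual of a variety $\mathbf X$. Consider the identities
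\[
\sigma_1:\ xyzxty\approx yxzxty,\qquad
\sigma_2:\ xtyzxy\approx xtyzyx,\qquad
\gamma_1:\ xzxyty\approx xzyxty.
\]
Duality interchanges the first two and fixes the third. For $n\ge1$ and permutations $\pi,\tau\in S_n$, let
\begin{align*}
\mathbf w_n(\pi,\tau)&=\Bigl(\prod_{i=1}^n z_it_i\Bigr)\,x\,\Bigl(\prod_{i=1}^n z_{\pi(i)}z_{n+\tau(i)}\Bigr)\,x\,\Bigl(\prod_{i=n+1}^{2n}t_iz_i\Bigr),\\
\mathbf w'_n(\pi,\tau)&=\Bigl(\prod_{i=1}^n z_it_i\Bigr)\,x^2\,\Bigl(\prod_{i=1}^n z_{\pi(i)}z_{n+\tau(i)}\Bigr)\Bigl(\prod_{i=n+1}^{2n}t_iz_i\Bigr).
\end{align*}
The varieties in question are
\begin{align*}
\mathbf C_n&=\var\{x^n\approx x^{n+1},\ xy\approx yx\}\quad(n\ge2),\\
\mathbf D&=\var\{x^2\approx x^3,\ x^2y\approx yx^2,\ \sigma_1,\ \sigma_2,\ \gamma_1\},\\
\mathbf K&=\var\{xyx\approx xyx^2,\ x^2y^2\approx y^2x^2,\ x^2y\approx x^2yx\},\\
\mathbf L&=\var\{x^2y\approx yx^2,\ xyxzx\approx x^2yz,\ \sigma_1,\ \sigma_2,\\
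&\hspace{4em}\mathbf w_n(\pi,\tau)\approx\mathbf w'_n(\pi,\tau)\mid n\ge1,\ \pi,\tau\in S_n\},\\
\mathbf N&=\var\{x^2y\approx yx^2,\ xyxzx\approx x^2yz,\ \sigma_2,\ \gamma_1\},\\
\mathbf{LRB}&=\var\{xy\approx xyx\},\qquad\mathbf{RRB}=\var\{yx\approx xyx\}.
\end{align*}

\begin{theorem}[Gusev and Vernikov {\cite[Theorem~1.1]{GV}}]\label{main}
Let $\mathbf V$ be a variety of monoids that does not consist of groups. The subvarieties of $\mathbf V$ form a chain exactly when $\mathbf V$ lies in one of $\mathbf C_n$ $(n\ge2)$, $\mathbf D$, $\mathbf K$, $\overleftarrow{\mathbf K}$, $\mathbf L$, $\mathbf{LRB}$, $\mathbf N$, $\overleftarrow{\mathbf N}$, $\mathbf{RRB}$.
\end{theorem}

Our proof relies on nothing beyond the rudiments of universal algebra. The main saving is in the treatment of $\mathbf K$. The original argument develops a theory of iterated decompositions of words, solves the word problem in four infinite series of varieties, and then excludes intermediate varieties in five steps. Here every pair of positions in a word receives a \emph{type}, which is a term of one linearly ordered sequence of identities, and two facts are proved.
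\begin{itemize}
\item The type of a pair of adjacent positions allows one to swap them (Lemma~\ref{swap}). This is a version of the long central Lemma~6.6 of~\cite{GV}. We obtain it from a single substitution, constructed in Lemma~\ref{tail}.
\item An identity implies the earliest type among the pairs whose order it reverses (Lemma~\ref{extract}). Choosing the earliest type lets us work with one side of the identity only.
\end{itemize}
Sorting one side of an identity into the other then shows that $\mathbf K$ is a chain variety. The same sorting handles $\mathbf D$, $\mathbf L$ and $\mathbf N$ together. We need neither generating monoids for these varieties nor the descriptions of subvariety lattices that~\cite{GV} takes from earlier papers.

Several ingredients are borrowed. The notion of depth, the identities of Subsection~\ref{sequence} with the implications between them, and the outline of the ``only if'' part, including the idea of enlarging $\mathbf w_n(\pi,\tau)$ in two ways, are due to Gusev and Vernikov~\cite{GV}. Sorting by adjacent swaps is the method of critical pairs of Jackson and Sapir~\cite{JS,Sap}, and assigning types to pairs is a device of Sapir~\cite{Sap}. Gusev, Li and Zhang~\cite{GLZ} combined critical pairs with depth in varieties satisfying $xyxz\approx xyxzx$, taking the subvariety lattice of $\mathbf K$ as known.

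There are seven sections. Sections~\ref{prelim} and~\ref{depth} collect elementary facts about identities and about depth. The ``only if'' part of Theorem~\ref{main} is proved in Section~\ref{onlyif}, and the ``if'' part in Sections~\ref{notK} and~\ref{K}. Section~\ref{cor} records two consequences of the proof.

\section{Preliminaries}\label{prelim}

Subwords are always contiguous. A letter of a word is \emph{simple} if it occurs once, and \emph{multiple} otherwise. A word without multiple letters is \emph{linear}. If $t_1,\dots,t_m$ are all the simple letters of $\mathbf w=\mathbf w_0t_1\mathbf w_1\cdots t_m\mathbf w_m$, then $\mathbf w_0,\dots,\mathbf w_m$ are the \emph{blocks} of $\mathbf w$. Deleting the letter $x$ from $\mathbf w$ gives the word $\mathbf w_x$. To \emph{retain} some letters in an identity is to substitute $\lambda$ for all the others. The subvariety of $\mathbf X$ defined by an identity $\varepsilon$ is denoted by $\mathbf X\{\varepsilon\}$.

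We use $\sigma_1$, $\sigma_2$ and $\gamma_1$ in the following way. Two adjacent letters of a word may be swapped by $\sigma_1$ if both occur again further to the right, by $\sigma_2$ if both occur again further to the left, and by $\gamma_1$ if one occurs again to the left and the other to the right.

A word $\mathbf w$ is an \emph{isoterm} for $\mathbf V$ if $\mathbf V$ satisfies no identity $\mathbf w\approx\mathbf v$ with $\mathbf v\ne\mathbf w$. As in~\cite{Per}, $S(\mathbf w)$ is the Rees quotient of the free monoid by the ideal of all words that are not subwords of $\mathbf w$. It violates every identity $\mathbf w\approx\mathbf v$ with $\mathbf v\ne\mathbf w$. The next three lemmas are standard; see \cite[Lemma~3.3]{Jac}, \cite[Lemma~2.7]{GS} and~\cite{Sap}, respectively.

\begin{lemma}\label{isoterm}
If $\mathbf w$ is an isoterm for $\mathbf V$, then $S(\mathbf w)\in\mathbf V$.
\end{lemma}

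\begin{proof}
All subwords of $\mathbf w$ are isoterms too. Hence $S(\mathbf w)$ is a homomorphic image of the free monoid of $\mathbf V$.
\end{proof}

In a variety satisfying $x^n\approx x^{n+1}$ for some $n$,
\begin{equation}\label{powers}
x^i\approx x^{i+r}\text{ with }r>0\text{ is equivalent to }x^i\approx x^{i+1},
\end{equation}
because the former identity gives $x^i\approx x^{i+rn}\approx x^{i+1+rn}\approx x^{i+1}$.

\begin{lemma}\label{simple}
Let $\mathbf V$ satisfy $x^n\approx x^{n+1}$ for some $n$, but neither $x\approx x^2$ nor $xy\approx yx$. Then the two sides of any identity of $\mathbf V$ have the same multiple letters and the same simple letters, the latter in the same order. In particular, $xy$ is an isoterm for $\mathbf V$, and $\mathbf C_2\subseteq\mathbf V$.
\end{lemma}

\begin{proof}
A letter occurring $i\le1$ times on one side and more often on the other would give $x\approx x^2$ by~\eqref{powers}. Two simple letters in opposite orders would give $xy\approx yx$.
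\end{proof}

Let $\mathbf u$ be a \emph{rearrangement} of $\mathbf v$, that is, let each letter occur equally often in both words. We identify the $i$th occurrence of a letter in $\mathbf u$ with its $i$th occurrence in $\mathbf v$. An \emph{inversion} of $\mathbf u\approx\mathbf v$ is a pair of occurrences whose order in $\mathbf u$ differs from their order in $\mathbf v$; they necessarily belong to different letters. The inversion is \emph{adjacent} if the two occurrences are adjacent in $\mathbf u$.

\begin{lemma}\label{sort}
Let $\mathbf V\subseteq\mathbf W$ be varieties and $\mathbf v$ a word. Consider the identities $\mathbf u\approx\mathbf v$ of $\mathbf V$ in which $\mathbf u$ is a rearrangement of $\mathbf v$. Suppose that, for each of them, swapping any adjacent inversion turns $\mathbf u$ into a word equal to $\mathbf u$ in $\mathbf W$. Then all these identities hold in $\mathbf W$.
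\end{lemma}

\begin{proof}
If $\mathbf u\ne\mathbf v$, there is an adjacent inversion. Swapping it gives a word $\mathbf u'$ such that $\mathbf u\approx\mathbf u'$ holds in $\mathbf W$, and so in $\mathbf V$. The identity $\mathbf u'\approx\mathbf v$ of $\mathbf V$ has one inversion fewer, and induction applies.
\end{proof}

Put $\mathbf A=\var\{x^2\approx x^3,\ x^2y\approx yx^2\}$. In $\mathbf A$, a subword $x^2$ can be moved anywhere and absorbs the other occurrences of $x$. Thus $\mathbf A$ satisfies
\begin{equation}\label{collect}
\mathbf u\approx x^2\mathbf u_x
\end{equation}
whenever $x^2$ is a subword of $\mathbf u$. For $n\ge1$, let
\[
\mu_n:\ xt_1xt_2x\cdots t_nx\approx x^2t_1t_2\cdots t_n.
\]
The variety $\mathbf A\{\mu_n\}$ satisfies~\eqref{collect} whenever $x$ occurs in $\mathbf u$ more than $n$ times. So, within $\mathbf A$, the identity $\mu_n$ implies $\mu_{n+1}$, and $\mu_1$ implies $\sigma_1$, $\sigma_2$ and $\gamma_1$. Note that $\mathbf D\subseteq\mathbf A$ and $\mathbf L,\mathbf N,\overleftarrow{\mathbf N}\subseteq\mathbf A\{\mu_2\}$.

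Both $\mathbf A$ and $\mathbf K$ satisfy $x^2\approx x^3$ and $x^2y^2\approx y^2x^2$. Hence Lemma~\ref{simple} applies to all their non-commutative subvarieties. In particular, it makes sense to speak of corresponding blocks of the two sides of an identity of such a subvariety.

\begin{lemma}\label{blocks}
Let a subvariety $\mathbf V$ of $\mathbf A$ violate $\mu_n$ and satisfy $\mathbf u\approx\mathbf v$. If a letter $x$ occurs in $\mathbf u$ exactly $n+1$ times, in pairwise different blocks, then it occurs in $\mathbf v$ exactly $n+1$ times, in the corresponding blocks.
\end{lemma}

\begin{proof}
Since $\mu_n$ fails, $\mathbf V$ is non-commutative. We first show, as in~\cite[Lemma~2.15]{GV}, that $\mathbf d=xt_1x\cdots t_nx$ is an isoterm. By Lemma~\ref{simple}, any other word equal to $\mathbf d$ in $\mathbf V$ has the form $x^{e_0}t_1x^{e_1}\cdots t_nx^{e_n}$. If some $e_i\ge2$, then~\eqref{collect} gives $\mu_n$. Otherwise some $e_i$ is $0$. Substitute $t_ix$ for $t_i$ whenever $i>0$ and $e_i=0$, and multiply by $x$ on the left if $e_0=0$. The second word becomes $\mathbf d$, while $\mathbf d$ becomes a word containing $x^2$. Again $\mu_n$ follows. So $\mathbf d$ is an isoterm.

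Now pick any simple letter in each of the $n$ gaps between consecutive occurrences of $x$ in $\mathbf u$. Retaining these letters and $x$ turns $\mathbf u$ into a copy of $\mathbf d$, and hence turns $\mathbf v$ into the same word. Thus $x$ occurs $n+1$ times in $\mathbf v$, and every simple letter of the $i$th gap in $\mathbf u$ lies in the $i$th gap in $\mathbf v$. The converse follows by symmetry. These non-empty sets of simple letters determine the blocks containing $x$.
\end{proof}

\begin{lemma}\label{apply}
Let $\mathbf q=\mathbf a_1\mathbf c_1\cdots\mathbf a_n\mathbf c_n$ be a linear word in which each $\mathbf a_i$ is empty or a letter of $\mathbf p$, and each $\mathbf c_i$ is empty or a letter of $\mathbf r$. Then $\mathbf px\mathbf qx\mathbf r\approx\mathbf px^2\mathbf{qr}$ follows from $\mathbf w_n(\pi,\tau)\approx\mathbf w'_n(\pi,\tau)$ for some $\pi,\tau\in S_n$.
\end{lemma}

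\begin{proof}
Choose $\pi$ so that $\mathbf a_{\pi^{-1}(1)},\dots,\mathbf a_{\pi^{-1}(n)}$ can be found in $\mathbf p$ in this order. Choose $\tau$ in the same way for the $\mathbf c_i$ and $\mathbf r$. Substitute $\mathbf a_i$ for $z_{\pi(i)}$, $\mathbf c_i$ for $z_{n+\tau(i)}$, and the intervening subwords of $\mathbf p$ and $\mathbf r$ for the letters $t_j$.
\end{proof}

\section{Depth of a letter and related notions}\label{depth}

This section is used only for the variety $\mathbf K$. Call a word \emph{reduced} if no letter occurs in it more than twice, and fix a reduced word $\mathbf u$. We write $\dot a$ and $\ddot a$ for the first and second occurrences of a letter $a$, and $<$ for the left-to-right order of occurrences.

Draw an arrow $a\to b$ whenever $\dot a<\dot b<\ddot a$. The \emph{depth} $d(a)$ is the length of a shortest directed path from $a$ to a simple letter, or $\infty$ if there is no such path. This is the depth of~\cite{GV}, expressed as a distance. The letters of depth $0$ are the simple ones, and
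\begin{equation}\label{arrow}
a\to b\quad\text{implies}\quad d(a)\le d(b)+1.
\end{equation}
We also refer to $d(a)$ as the depth of the first occurrence $\dot a$.

\begin{example}
The arrows of $abacbtcs^2$ are $a\to b\to c\to t$. The letters $t,c,b,a,s$ have depths $0,1,2,3,\infty$.
\end{example}

For a letter $a$ with $0<d(a)<\infty$, take the leftmost first occurrence of depth less than $d(a)$ to the right of $\dot a$. Its letter is the \emph{successor} $a^+$ of $a$.

\begin{lemma}\label{successor}
Let $0<d(a)<\infty$. Then $b=a^+$ exists, $d(b)=d(a)-1$ and $\dot a<\dot b<\ddot a$. If $d(a)\ge2$ and $c=b^+$, then $\ddot a<\dot c$.
\end{lemma}

\begin{proof}
There is an arrow $a\to e$ with $d(e)=d(a)-1$. So $b$ exists and $\dot a<\dot b\le\dot e<\ddot a$. Then $a\to b$, and~\eqref{arrow} gives $d(b)=d(a)-1$. Likewise $d(c)=d(a)-2$, so there is no arrow $a\to c$, and therefore $\ddot a<\dot c$.
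\end{proof}

Let $0\le k\le\infty$. A subword of $\mathbf u$, taken at a definite place, is \emph{$k$-deep} if it contains no first occurrence of depth less than $k$. Here first occurrences and depths always refer to the whole word $\mathbf u$. By~\eqref{arrow},
\begin{equation}\label{between}
\text{if }d(a)>k,\text{ then the subword between }\dot a\text{ and }\ddot a\text{ is }k\text{-deep}.
\end{equation}

\begin{lemma}\label{cut}
Let $\mathbf u=\mathbf{pqr}$, where $\mathbf q$ is the longest $k$-deep prefix of $\mathbf{qr}$ and $0\le k\le\infty$. Then every letter of a $(k+1)$-deep subword of $\mathbf{pq}$ occurs twice in $\mathbf{pq}$. Here $\infty+1=\infty$.
\end{lemma}

\begin{proof}
Only a first occurrence $\dot a$ in such a subword needs attention. Since $d(a)\ge k+1$, the letter $a$ is multiple. Suppose that $\ddot a$ lies in $\mathbf r$. The word $\mathbf r$ begins with some $\dot b$ such that $d(b)<k$. Then $a\to b$, which contradicts~\eqref{arrow}.
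\end{proof}

\section{The ``only if'' part}\label{onlyif}

Let $\mathbf V$ be a non-group chain variety. Call two monoids \emph{incomparable} if each satisfies an identity that fails in the other. Then $\mathbf V$ contains no two incomparable monoids. We use Lemma~\ref{isoterm} without further mention.

\subsection{Reduction to the case when $\mathbf V\subseteq\mathbf A$}

The empty word is an isoterm for $\mathbf V$, since otherwise $\mathbf V$ would satisfy some $x^m\approx1$ with $m>0$ and consist of groups. So $\mathbf V$ contains the semilattice $S(\lambda)=\{1,0\}$, which is incomparable with every non-trivial finite cyclic group. The one-generated free monoid of $\mathbf V$ therefore maps onto no such group. This means that $\mathbf V$ satisfies $x^n\approx x^{n+1}$ for some $n\ge2$. If $\mathbf V$ is commutative, then $\mathbf V\subseteq\mathbf C_n$.

Let $B=\{1,e,f\}$ be the monoid with $e^2=ef=e$ and $f^2=fe=f$. Two distinct elements of any monoid with $ef=e$ and $fe=f$ generate a copy of $B$. Hence
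\begin{equation}\label{leftzero}
\text{if }B\notin\mathbf V,\text{ then }ef=e\text{ and }fe=f\text{ imply }e=f\text{ throughout }\mathbf V.
\end{equation}
The monoid $B$ satisfies $xy\approx xyx$ but not $yx\approx xyx$, so it is incomparable with its dual. Suppose that $\mathbf V$ satisfies $x\approx x^2$. If $B\notin\mathbf V$, then~\eqref{leftzero} with $e=yx$ and $f=xyx$ gives $\mathbf V\subseteq\mathbf{RRB}$. Otherwise the dual argument gives $\mathbf V\subseteq\mathbf{LRB}$.

We may now assume that Lemma~\ref{simple} applies, so $S(xy)\in\mathbf V$. This monoid lies in $\mathbf A$ and is neither idempotent nor commutative. The monoids $B$ and $S(x^2)$ lie outside $\mathbf A$, the first being idempotent and the second commutative. So neither belongs to $\mathbf V$. In particular, $x^2$ is not an isoterm, and $\mathbf V$ satisfies $x^2\approx x^3$ by Lemma~\ref{simple} and~\eqref{powers}.

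\begin{lemma}
If $\mathbf V\nsubseteq\mathbf A$, then $\mathbf V\subseteq\mathbf K$ or $\mathbf V\subseteq\overleftarrow{\mathbf K}$.
\end{lemma}

\begin{proof}
One of the mutually dual identities
\begin{equation}\label{twosided}
yx^2\approx x^2yx^2,\qquad x^2y\approx x^2yx^2
\end{equation}
fails in $\mathbf V$. We assume that the first one fails and prove that $\mathbf V\subseteq\mathbf K$.

In the free monoid of $\mathbf V$, put $e=x^2$ and $a=yx^2$. Then $e^2=e$ and $ae=a\ne ea$. In the submonoid generated by $e$ and $a$, the elements $ea^i$ and $a^{i+1}$ with $i\ge1$ form an ideal. By Lemma~\ref{simple} and the inequality $a\ne ea$, the elements $1,e,a$ are distinct and lie outside it. So $\mathbf V$ contains the Rees quotient
\[
P=\{1,e,a,0\},\qquad e^2=e,\quad ae=a,\quad ea=a^2=0.
\]
The monoid $P$ satisfies $xyx\approx x^2y$ and the second identity in~\eqref{twosided}, but not the first. It is thus incomparable with its dual, which consequently lies outside $\mathbf V$. By the dual of the above construction, $\mathbf V$ satisfies $x^2y\approx x^2yx^2$, and hence $x^2y\approx x^2yx$.

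The monoid $P$ is also incomparable with $S(xyx)$, which lies in $\mathbf A$. So $xyx$ is not an isoterm, and by Lemma~\ref{simple} the variety $\mathbf V$ satisfies $xyx\approx x^iyx^j$ with $i\ge2$ or $j\ge2$. In either case $x^iyx^j\approx x^iyx^{j+1}$ holds in $\mathbf V$, whence $xyx\approx xyx^2$. Finally,~\eqref{leftzero} applies to $x^2y^2$ and $y^2x^2$ because of the identity $x^2y\approx x^2yx$. It yields $x^2y^2\approx y^2x^2$.
\end{proof}

\subsection{Reduction to the case when $\gamma_1$ fails}

From now on, $\mathbf V\subseteq\mathbf A$.

\begin{lemma}\label{four}
At most one of the identities $\mu_2$, $\sigma_1$, $\sigma_2$, $\gamma_1$ fails in $\mathbf V$.
\end{lemma}

\begin{proof}
Their left-hand sides are
\[
xt_1xt_2x,\qquad xyzxty,\qquad xtyzxy,\qquad xzxyty.
\]
If one of the identities fails, then its left-hand side $\mathbf w$ is an isoterm. For $\mu_2$ this is Lemma~\ref{blocks} with $n=2$. In the other cases $\mu_1$ fails too, and Lemma~\ref{blocks} with $n=1$ leaves the right-hand side as the only other word that could equal $\mathbf w$ in $\mathbf V$. So $\mathbf V$ contains $S(\mathbf w)$, which violates the identity. It now suffices to check that $S(\mathbf w)$ satisfies the other three identities.

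If a substitution makes the sides of $\mu_2$ different, then one side contains some letter three times and the other contains a non-empty square. Neither is a subword of any of the last three words. If a substitution makes the sides of $\sigma_1$, $\sigma_2$ or $\gamma_1$ different, then the images of $x$ and $y$ are non-empty. Each side then contains two adjacent letters that both recur to the right, both recur to the left, or recur on opposite sides, respectively. Among the four words, such a pair appears only in the left-hand side of the identity concerned. So both sides are zero in the other three monoids.
\end{proof}

If $\sigma_1$, $\sigma_2$ and $\gamma_1$ all hold, then $\mathbf V\subseteq\mathbf D$. By Lemma~\ref{four}, $\mathbf V\subseteq\mathbf N$ if $\sigma_1$ fails, and $\mathbf V\subseteq\overleftarrow{\mathbf N}$ if $\sigma_2$ fails.

\subsection{The case when $\gamma_1$ fails}

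Here $\mathbf V$ satisfies $\mu_2$, $\sigma_1$, $\sigma_2$ and violates $\gamma_1$, $\mu_1$. We prove that $\mathbf V\subseteq\mathbf L$.

The word $\mathbf w_n(\pi,\tau)_x$ has one block of length $2n$, in which second and first occurrences of letters alternate. We call it the \emph{middle block}. All its other blocks are single letters.

\begin{lemma}\label{frame}
Every word $\mathbf w_n(\pi,\tau)_x$ is an isoterm for $\mathbf V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{blocks}, an identity of $\mathbf V$ can only permute the middle block. A non-trivial permutation has an adjacent inversion, formed by some $z_i$ and $z_j$ with $i\le n<j$. Retaining $z_i,t_i,z_j,t_j$ then gives $\gamma_1$.
\end{proof}

Computations like the following one appear in~\cite{JL,GV2}.

\begin{lemma}\label{antichain}
If $\pi,\rho,\tau\in S_n$ and $\pi\ne\rho$, then $S(\mathbf w_n(\pi,\tau))$ and $S(\mathbf w_n(\rho,\tau))$ are incomparable.
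\end{lemma}

\begin{proof}
Put $\mathbf w=\mathbf w_n(\pi,\tau)$. By symmetry, it is enough to show that $S(\mathbf w)$ satisfies $\mathbf w_n(\rho,\tau)\approx\mathbf w'_n(\rho,\tau)$. Only substitutions $\xi$ with $\xi(x)\ne\lambda$ matter. They send the right-hand side to zero, as $\mathbf w$ is square-free.

Suppose that $\xi(\mathbf w_n(\rho,\tau))$ is a subword of $\mathbf w$. No subword of length two occurs twice in $\mathbf w$. So each of $\xi(x)$ and $\xi(z_i)$ is empty or a multiple letter of $\mathbf w$. Only $x$ occurs twice within a block of $\mathbf w$, whence $\xi(x)=x$. Comparing lengths between the two occurrences of $x$, we get $\xi(z_{\rho(i)})=z_{\pi(i)}$ for all $i\le n$. The letters $\xi(z_1),\dots,\xi(z_n)$ appear in this order before the first $x$ in $\mathbf w$. Hence $\xi(z_i)=z_i$ for $i\le n$, and $\rho=\pi$, a contradiction.
\end{proof}

Suppose that $\mathbf V\nsubseteq\mathbf L$. Choose an identity $\mathbf w_n(\pi,\tau)\approx\mathbf w'_n(\pi,\tau)$ that fails in $\mathbf V$, with $n$ least possible. We claim that $\mathbf w=\mathbf w_n(\pi,\tau)$ is an isoterm.

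Let $\mathbf V$ satisfy $\mathbf w\approx\mathbf v$ with $\mathbf v\ne\mathbf w$. Then $\mathbf v_x=\mathbf w_x$ by Lemma~\ref{frame}. Since $x^2\mathbf w_x\approx\mathbf w'_n(\pi,\tau)$ holds in $\mathbf A$, we reach a contradiction once we derive $\mathbf v\approx x^2\mathbf v_x$. If $x$ occurs in $\mathbf v$ more than twice, this follows from $\mu_2$. Otherwise $\mathbf v=\mathbf px\mathbf qx\mathbf r$, and $\mathbf q$ lies within a block of $\mathbf w_x$ by Lemma~\ref{blocks}. It is not the whole middle block because $\mathbf v\ne\mathbf w$, so it is shorter than $2n$. If $\mathbf q$ begins with a first occurrence, move that letter to the left of the first $x$ by $\sigma_1$. If what remains ends with a second occurrence, move that letter to the right of the second $x$ by $\sigma_2$. The word left between the two occurrences of $x$ is empty or has the form in Lemma~\ref{apply}, with fewer than $n$ pairs. By the choice of $n$, these occurrences can be brought together, and~\eqref{collect} applies. The claim is proved.

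Write $\mathbf w=z_1\mathbf f\,x\,z_{\pi(1)}\mathbf g\,x\,\mathbf h$; the words $\mathbf f,\mathbf g,\mathbf h$ are non-empty. With new letters $a,b,s,t$, put
\begin{align*}
\mathbf u_1&=asz_1\,\mathbf f\,x\,z_{\pi(1)}\,ba\,\mathbf g\,x\,\mathbf h\,tb,\\
\mathbf u_2&=z_1sa\,\mathbf f\,x\,z_{\pi(1)}\,ba\,\mathbf g\,x\,\mathbf h\,tb.
\end{align*}
Up to renaming letters, $\mathbf u_i=\mathbf w_{n+1}(\pi_i,\tau')$, where $\tau'$ is the same for both words and $\pi_i(2)=i$. Let $\mathbf V$ satisfy $\mathbf u_i\approx\mathbf v$. Then $\mathbf v_x=(\mathbf u_i)_x$ by Lemma~\ref{frame}, and deleting the new letters from $\mathbf v$ gives the isoterm $\mathbf w$. No new letter is adjacent to $x$ in $\mathbf u_i$, so these two facts force $\mathbf v=\mathbf u_i$. Thus $S(\mathbf u_1)$ and $S(\mathbf u_2)$ both lie in $\mathbf V$, contrary to Lemma~\ref{antichain}.

Hence $\mathbf V\subseteq\mathbf L$, and the ``only if'' part is established.

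\section{The ``if'' part: varieties other than $\mathbf K$}\label{notK}

Subvarieties and duals of chain varieties are chain varieties. So we have to deal with $\mathbf C_n$, $\mathbf{LRB}$, $\mathbf D$, $\mathbf L$, $\mathbf N$ and $\mathbf K$.

\begin{proposition}\label{easy}
$\mathbf C_n$ and $\mathbf{LRB}$ are chain varieties.
\end{proposition}

\begin{proof}
Within $\mathbf C_n$, an identity is equivalent to the set of identities obtained from it by retaining one letter. By~\eqref{powers}, the non-trivial ones may be taken in the form $x^i\approx x^{i+1}$, and these are linearly ordered by implication.

In $\mathbf{LRB}$, every word equals a linear word. A non-trivial identity between linear words implies $x\approx1$ or $xy\approx yx$. So all proper subvarieties of $\mathbf{LRB}$ lie in $\mathbf C_2$.
\end{proof}

A commutative subvariety of $\mathbf D$, $\mathbf L$, $\mathbf N$ or $\mathbf K$ lies in $\mathbf C_2$, while a non-commutative one contains $\mathbf C_2$ by Lemma~\ref{simple}. It therefore remains to show that the non-commutative subvarieties of each of these four varieties form a chain. We need the following consequence of $\sigma_1$:
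\[
\alpha_1:\ xytxy\approx yxtxy.
\]

\begin{proposition}\label{DLN}
Every non-commutative subvariety $\mathbf V$ of $\mathbf X\in\{\mathbf D,\mathbf L,\mathbf N\}$ belongs to the corresponding chain
\begin{gather*}
\mathbf D\{\mu_1\}\subseteq\mathbf D\{\mu_2\}\subseteq\dots\subseteq\mathbf D,\qquad
\mathbf L\{\mu_1\}\subseteq\mathbf L\{\gamma_1\}\subseteq\mathbf L,\\
\mathbf N\{\mu_1\}\subseteq\mathbf N\{\sigma_1\}\subseteq\mathbf N\{\alpha_1\}\subseteq\mathbf N.
\end{gather*}
\end{proposition}

\begin{proof}
Let $\mathbf W$ be the least member of the chain that contains $\mathbf V$. We show that every identity of $\mathbf V$ holds in $\mathbf W$. Let $n$ be least such that $\mathbf V$ satisfies $\mu_n$, with $n=\infty$ if there is none. When $n$ is finite, $\mathbf W$ satisfies $\mu_n$ as well. Call a letter \emph{loose} in a word if it occurs more than $n$ times or occurs at least twice in one block.

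\emph{Step 1: removing loose letters.} Let $x_1,\dots,x_s$ be the loose letters of $\mathbf u$, and let $\mathbf u^*$ result from deleting them. We claim that $\mathbf W$ satisfies
\begin{equation}\label{star}
\mathbf u\approx x_1^2\cdots x_s^2\,\mathbf u^*.
\end{equation}
Deleting one loose letter does not affect which other letters are loose. By induction, it suffices to obtain~\eqref{collect} for a single loose letter $x$. If some letter occurs more than $n$ times, use $\mu_n$. Otherwise write $\mathbf u=\mathbf px\mathbf qx\mathbf r$ with $x\mathbf qx$ inside a block, choosing $x$ and $\mathbf q$ so that $\mathbf q$ is as short as possible. Then $\mathbf q$ is linear, and each of its letters occurs in $\mathbf p$ or $\mathbf r$. We can move the right-hand $x$ across $\mathbf q$, by Lemma~\ref{apply} if $\mathbf X=\mathbf L$, and letter by letter with $\sigma_2$ and $\gamma_1$ otherwise. This gives~\eqref{collect}.

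\emph{Step 2: sorting.} Let $\mathbf V$ satisfy $\mathbf u\approx\mathbf v$. A multiple letter that is not loose on one side occurs there $j+1$ times with $1\le j<n$. By Lemma~\ref{blocks}, it occurs equally often, and in the corresponding blocks, on the other side. So $\mathbf u$ and $\mathbf v$ have the same loose letters, and $\mathbf V$ satisfies $\mathbf u^*\approx\mathbf v^*$. By~\eqref{star}, we may assume that there are no loose letters. Then corresponding blocks of $\mathbf u$ and $\mathbf v$ are linear rearrangements of each other, and the same is true for any word equal to $\mathbf v$ in $\mathbf V$.

By Lemma~\ref{sort}, it remains to swap an adjacent inversion within $\mathbf W$. It is formed by multiple letters $a$ and $b$ in one block. If $\mathbf X=\mathbf D$, one of $\sigma_1$, $\sigma_2$, $\gamma_1$ swaps them. Otherwise $n\le2$, so each of $a$ and $b$ has exactly one more occurrence, outside this block.

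If the inversion consists of two second occurrences, use $\sigma_2$. If it consists of a first and a second occurrence, retain $a$, $b$ and the two simple letters bounding the block. This shows that $\gamma_1$ holds in $\mathbf V$, hence in $\mathbf W$, and we use $\gamma_1$.

Finally, let it consist of two first occurrences. If $\mathbf W$ satisfies $\sigma_1$, we are done. If not, then $\mathbf X=\mathbf N$ and $\mathbf V$ violates $\sigma_1$. Let $z$ be the simple letter following the block. No simple letter $t$ separates the second occurrences of $a$ and $b$, since retaining $a,b,z,t$ would give $\sigma_1$. Retaining $a,b,z$ and using $\sigma_2$, we find that $\alpha_1$ holds in $\mathbf V$, hence in $\mathbf W$. Now bring the second occurrences together by $\sigma_2$ and $\gamma_1$, swap the first occurrences by $\alpha_1$, and move the second occurrences back.
\end{proof}

\section{The ``if'' part: the variety $\mathbf K$}\label{K}

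\subsection{A sequence of identities}\label{sequence}

We begin with three rules of computation; compare~\cite[Lemma~6.2]{GV}.

\begin{lemma}\label{rules}
The following hold in $\mathbf K$.
\begin{itemize}
\item[(i)] A letter may be inserted or deleted anywhere to the right of its second occurrence.
\item[(ii)] Adjacent non-first occurrences may be swapped.
\item[(iii)] $\mathbf q^2\approx\tilde{\mathbf q}^2$ for every rearrangement $\tilde{\mathbf q}$ of a word $\mathbf q$.
\end{itemize}
\end{lemma}

\begin{proof}
The first two rules are the identities
\begin{gather*}
xyxzx\approx xyx^2zx\approx xyx^2z\approx xyxz,\\
xtyzxy\approx xtyzx^2y^2\approx xtyzy^2x^2\approx xtyzyx.
\end{gather*}
The third holds because squares commute and $(xy)^2\approx xy^2x\approx xy^2x^2\approx x^3y^2\approx x^2y^2$.
\end{proof}

Put $\mathbf b_0=\lambda$ and
\[
\mathbf b_k=(x_{k-1}x_k)(x_{k-2}x_{k-1})\cdots(x_0x_1)\qquad(k\ge1).
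\]
For $1\le m\le k$, let $\mathbf b_k^m$ result from inserting the letter $z$ after the bracket $(x_{m-1}x_m)$, and let $\mathbf b_k^0=\mathbf b_k$. For $0\le m\le k$, define
\begin{align*}
\alpha_k:&\quad x_kz\,\mathbf b_k^k\approx zx_k\,\mathbf b_k^k,&
\beta_k:&\quad yx_ky\,\mathbf b_k\approx x_ky^2\,\mathbf b_k,\\
\delta_k^m:&\quad yzx_ky\,\mathbf b_k^m\approx yzyx_k\,\mathbf b_k^m,&
\kappa_k:&\quad yx_ky\,\mathbf b_k\approx y^2x_k\,\mathbf b_k.
\end{align*}
Up to renaming letters, these are the identities of~\cite[Section~6]{GV}, extended to $k=0$; our $\delta_k^0$ is called $\gamma_k$ there. We arrange the first three series in the well-ordered sequence
\begin{equation}\label{seq}
\alpha_0,\beta_0,\delta_0^0,\quad\alpha_1,\beta_1,\delta_1^0,\delta_1^1,\quad\dots,\quad\alpha_k,\beta_k,\delta_k^0,\dots,\delta_k^k,\quad\dots,\quad\omega,
\end{equation}
whose last term $\omega$ is the trivial identity. The next lemma corresponds to~\cite[Lemmas~6.3 and~6.4]{GV}.

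\begin{lemma}\label{implications}
Within $\mathbf K$, the identities $\delta_k^k$ and $\kappa_k$ are equivalent, and each term of~\eqref{seq} implies all later terms.
\end{lemma}

\begin{proof}
After each operation below, we simplify by Lemma~\ref{rules}(i),(ii).

Deleting $z$ from $\delta_k^k$ gives $\kappa_k$. Conversely, the substitutions $x_k\mapsto zx_k$ and $x_k\mapsto zyx_k$ in $\kappa_k$ show that both sides of $\delta_k^k$ equal $y^2zx_k\mathbf b_k^k$.

The substitution $x_k\mapsto x_ky$, $z\mapsto y$ turns $\alpha_k$ into $\beta_k$. Multiplying $\beta_k$ by $yz$ on the left gives $\delta_k^0$. For $m<k$, the substitution $x_m\mapsto x_mz$ turns $\delta_k^m$ into $\delta_k^{m+1}$. Lastly, $\kappa_k$ and Lemma~\ref{rules}(iii) give
\[
(x_{k+1}z)x_k(x_{k+1}z)\mathbf b_k\approx(x_{k+1}z)^2x_k\mathbf b_k\approx(zx_{k+1})^2x_k\mathbf b_k\approx(zx_{k+1})x_k(zx_{k+1})\mathbf b_k,
\]
which simplifies to $\alpha_{k+1}$.
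\end{proof}

To each unordered pair of occurrences of different letters in a reduced word, we assign a term of~\eqref{seq}, called its \emph{type}. In the following table, $k=d(b)$ is finite.
\[
\begin{array}{c|c|l}
\text{pair}&\text{condition}&\text{type}\\\hline
\rule{0pt}{13pt}\{\dot a,\dot b\}&d(a)=k&\alpha_k\\
\{\dot a,\dot b\}&d(a)>k&\beta_k\\
\{\ddot a,\dot b\}&\text{none}&\delta_k^m,\text{ where }m=\min\{k,\,d(a)-1\}
\end{array}
\]
The remaining pairs contain no first occurrence of finite depth. Their type is $\omega$.

\subsection{Swapping adjacent occurrences}

The next lemma lets the remainder of a word serve as the suffix $\mathbf b_k^m$.

\begin{lemma}\label{tail}
Let $\mathbf u=\mathbf{pq}$ be reduced and $0\le m\le k<\infty$. Let $\mathbf x$ be a product of $k$-deep subwords of $\mathbf p$, and $\mathbf z$ an $m$-deep subword of $\mathbf p$, with depths taken in $\mathbf u$. Then there are a word $\mathbf q'$ and a substitution $\xi$, with $\xi(x_k)=\mathbf x$ and $\xi(z)=\mathbf z$, such that $\mathbf K$ satisfies
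\[
\tilde{\mathbf p}\,\mathbf q\approx\tilde{\mathbf p}\,\xi(\mathbf b_k^m)\,\mathbf q'
\]
for every rearrangement $\tilde{\mathbf p}$ of $\mathbf p$.
\end{lemma}

\begin{proof}
If $k=0$, take $\mathbf q'=\mathbf q$. Otherwise take $\mathbf q'=\lambda$, and factor $\mathbf q=\mathbf q_{k-1}\cdots\mathbf q_0$ so that, for each $j<k$, the word $\mathbf q_{k-1}\cdots\mathbf q_j$ is the longest $j$-deep prefix of $\mathbf q$. Put $\mathbf q_k=\mathbf x$, $\xi(z)=\mathbf z$ and $\xi(x_j)=\mathbf q_j$ for $0\le j\le k$.

The word $\xi(\mathbf b_k^m)$ arises from $\mathbf q$ as follows: for $j=1,\dots,k$, insert after $\mathbf q_{j-1}$ a copy of $\mathbf q_j$, followed by $\mathbf z$ if $j=m$. The inserted word is a product of $j$-deep subwords of $\mathbf{pq}_{k-1}\cdots\mathbf q_{j-1}$. By Lemma~\ref{cut}, each of its letters already occurs twice in this prefix. That remains true when $\mathbf p$ is rearranged, so Lemma~\ref{rules}(i) permits all the insertions.
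\end{proof}

\begin{lemma}\label{swap}
Let $\mathbf u'$ result from a reduced word $\mathbf u$ by swapping two adjacent occurrences that form a pair of type $\varepsilon$. Then $\mathbf K\{\varepsilon\}$ satisfies $\mathbf u\approx\mathbf u'$.
\end{lemma}

\begin{proof}
Let $\varepsilon=\omega$. Write $\mathbf u=\mathbf{pqr}$, where $\mathbf q$ is the longest $\infty$-deep subword beginning with the pair, and $\mathbf u'=\mathbf p\tilde{\mathbf q}\mathbf r$. By Lemma~\ref{cut}, each letter of $\mathbf q$ occurs twice in $\mathbf{pq}$. Lemma~\ref{rules} gives $\mathbf{pq}\approx\mathbf{pq}^2\approx\mathbf p\tilde{\mathbf q}^2\approx\mathbf p\tilde{\mathbf q}$.

In the other cases, name the letters $a$ and $b$ as in the table. We apply $\varepsilon$ with $y\mapsto a$, and Lemma~\ref{tail} converts the suffix $\mathbf q$ below into the required form and back.

If $\varepsilon=\alpha_k$, the two words are $\mathbf p_0ab\,\mathbf q$ and $\mathbf p_0ba\,\mathbf q$. Take $\mathbf x=b$ and $\mathbf z=a$.

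If $\varepsilon=\delta_k^m$, they are $\mathbf p_0a\mathbf rba\,\mathbf q$ and $\mathbf p_0a\mathbf rab\,\mathbf q$. The subword $\mathbf r$ is $m$-deep by~\eqref{between}. Take $\mathbf x=b$ and $\mathbf z=\mathbf r$.

If $\varepsilon=\beta_k$, they are $\mathbf p_0ab\mathbf ra\,\mathbf q$ and $\mathbf p_0ba\mathbf ra\,\mathbf q$. The subword $\mathbf r$ is $k$-deep by~\eqref{between}. Take $\mathbf z=\lambda$, with $\mathbf x=b\mathbf r$ for the first word and $\mathbf x=\mathbf r$ for the second. Then $\beta_k$ transforms each of them into $\mathbf p_0b\mathbf ra^2\,\mathbf q$.
\end{proof}

\subsection{The earliest inversion}

\begin{lemma}\label{extract}
Let $\mathbf v\ne\mathbf u$ be a rearrangement of a reduced word $\mathbf u$. Among the types in $\mathbf u$ of all inversions of $\mathbf u\approx\mathbf v$, let $\varepsilon$ be the earliest in~\eqref{seq}. Then $\mathbf u\approx\mathbf v$ implies $\varepsilon$ within $\mathbf K$.
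\end{lemma}

\begin{proof}
Depths, successors and inequalities all refer to $\mathbf u$. We may assume that $\varepsilon\ne\omega$. Take an inversion $\{c,\dot b\}$ of type $\varepsilon$, where $c\in\{\dot a,\ddot a\}$ and $k=d(b)$, as in the table.

Call a first occurrence of depth less than $k$ a \emph{barrier}. A pair containing a barrier has type earlier than $\alpha_k$, so it is not an inversion. Every other occurrence therefore lies on the same side of a given barrier in $\mathbf v$ as in $\mathbf u$. Since $\{c,\dot b\}$ is an inversion,
\begin{equation}\label{side}
c\text{ and }\dot b\text{ lie on the same side of every barrier.}
\end{equation}

Put $x_k=b$ and $x_{j-1}=x_j^+$ for $j=k,\dots,1$. By Lemma~\ref{successor}, $d(x_j)=j$, and retaining $x_0,\dots,x_k$ turns $\mathbf u$ into $x_k\mathbf b_k$. By the definition of successors, for $1\le j\le k$,
\begin{equation}\label{leftmost}
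\dot x_{j-1}\text{ is the leftmost first occurrence of depth less than }j\text{ after }\dot b.
\end{equation}

In $\mathbf u\approx\mathbf v$, retain $x_0,\dots,x_k$, the letter $a$ and, in Case~3, one more letter $z$ with $\dot z<\dot b$. The barriers $\dot x_{k-1},\dots,\dot x_0$ cut both resulting words into $k+1$ pieces, and corresponding pieces consist of the same occurrences. Call the first piece the \emph{head}; for $k=0$ it is the whole word. By~\eqref{side}, the head contains $\dot b$, $c$, and hence $\dot a$. The other pieces contain only second occurrences, whose order is immaterial by Lemma~\ref{rules}(ii). By Lemma~\ref{successor}, a letter with the same successor as $x_j$ has its second occurrence in the same piece as $\ddot x_j$.

\emph{Case 1: $c=\dot a$ and $d(a)=k$.} If $k=0$, both $a$ and $b$ are simple. If $k>0$, then~\eqref{side} gives $a^+=b^+$, so $\ddot a$ and $\ddot b$ lie in the same piece. The heads are $ab$ and $ba$, and we obtain $\alpha_k=\varepsilon$.

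\emph{Case 2: $d(a)>k$.} Here $\varepsilon=\beta_k$ if $c=\dot a$, and $\varepsilon$ is equivalent to $\kappa_k$ if $c=\ddot a$. The occurrence $\ddot a$ lies in the head, since an arrow $a\to x_{k-1}$ would contradict~\eqref{arrow}. So the resulting identity equates two different words among
\[
a^2b\,\mathbf b_k,\qquad aba\,\mathbf b_k,\qquad ba^2\,\mathbf b_k.
\]
If these are the first two, then $c=\ddot a$ and we have $\kappa_k$. If they are the last two, then $c=\dot a$ and we have $\beta_k$. If they are the first and the last, then multiplying by $a$ on the left gives $a^2b\,\mathbf b_k\approx aba\,\mathbf b_k$. All three words are then equal, and we have both $\kappa_k$ and $\beta_k$.

\emph{Case 3: $c=\ddot a$ and $d(a)=m+1\le k$.} Put $z=a^+$. Then $d(z)=m$ and $\dot a<\dot z<\ddot a$. Since $\dot z$ is a barrier,~\eqref{side} gives $\dot z<\dot b$. If $m=0$, the letter $z$ is simple. If $m>0$, put $g=z^+$. Then $\ddot a<\dot g$ by Lemma~\ref{successor}, so $\dot z<\dot b<\dot g$ by~\eqref{side}. Now~\eqref{leftmost} shows that $g=x_{m-1}=x_m^+$. Hence $\ddot z$ lies in the same piece as $\ddot x_m$. In either event the heads are $azba$ and $azab$, and we obtain $\delta_k^m=\varepsilon$.
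\end{proof}

\subsection{The subvarieties of $\mathbf K$}

\begin{proposition}\label{subK}
Every non-commutative subvariety $\mathbf V$ of $\mathbf K$ equals $\mathbf K\{\varepsilon\}$ for some term $\varepsilon$ of~\eqref{seq}.
\end{proposition}

\begin{proof}
Let $\varepsilon$ be the earliest term that holds in $\mathbf V$, and let $\mathbf u\approx\mathbf v$ be an identity of $\mathbf V$. By Lemma~\ref{rules}(i), we may take both sides reduced. They are then rearrangements of each other by Lemma~\ref{simple}. By Lemma~\ref{extract}, no inversion of such an identity has type earlier than $\varepsilon$. Lemmas~\ref{implications} and~\ref{swap} show that every adjacent inversion can be swapped within $\mathbf K\{\varepsilon\}$. By Lemma~\ref{sort}, the identity holds in $\mathbf K\{\varepsilon\}$.
\end{proof}

The varieties $\mathbf K\{\varepsilon\}$ form a chain by Lemma~\ref{implications}. Together with Sections~\ref{onlyif} and~\ref{notK}, this proves Theorem~\ref{main}.\qed

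\section{Corollaries}\label{cor}

The varieties $\mathbf L\{\gamma_1\}$ and $\mathbf N\{\sigma_1\}$ lie in $\mathbf D$. So Theorem~\ref{main} and Propositions~\ref{easy}, \ref{DLN} and~\ref{subK} recover the list in~\cite[Corollary~7.1]{GV}.

\begin{corollary}
Up to duality, the non-group chain varieties of monoids are the variety of semilattice monoids, $\mathbf C_n$ $(n\ge2)$, $\mathbf{LRB}$, $\mathbf D\{\mu_n\}$ $(n\ge1)$, $\mathbf D$, $\mathbf L$, $\mathbf N\{\alpha_1\}$, $\mathbf N$, and $\mathbf K\{\varepsilon\}$ with $\varepsilon$ in~\eqref{seq}.\qed
\end{corollary}

Gusev and Vernikov also show that the inclusions in the chains of Propositions~\ref{DLN} and~\ref{subK} are strict. This is not part of Theorem~\ref{main}, and we have neither used nor reproved it.

Our argument also tells which subvariety of $\mathbf K$ a given identity defines.

\begin{corollary}
In the setting of Lemma~\textup{\ref{extract}}, $\mathbf K\{\mathbf u\approx\mathbf v\}=\mathbf K\{\varepsilon\}$.
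\end{corollary}

\begin{proof}
One inclusion is Lemma~\ref{extract}. For the other, sort $\mathbf u$ into $\mathbf v$ by swapping adjacent inversions. By Lemmas~\ref{implications} and~\ref{swap}, it suffices to check that no inversion acquires a type earlier than $\varepsilon$ in the process. Let $k$ be the lower index of $\varepsilon$, with $k=\infty$ for $\omega$. Swapping a pair of type $\varepsilon$ or later moves no first occurrence of depth less than $k$. It therefore preserves the set of arrows ending at letters of depth less than $k$. By induction on $j$, it preserves the set of letters of depth $j$ for each finite $j\le k$. These sets determine which pairs have a given type earlier than $\varepsilon$, and the swap creates no new inversions.
\end{proof}

\end{document}
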